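\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Every Chern Number from a Weak Quasiperiodic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quasiperiodic on-site potential can drive the half-filled Haldane model into a gapped phase with any integer Chern number. The potential is a product of two long-wavelength cosines, and it may be arbitrarily weak when the clean gap is small. Without a staggered mass, raising its amplitude produces the sequence $C=1,-1,-3,-5,\ldots$, with steps near the zeros of the Bessel function $J_0$. The first step is a reversal of the Chern number, an effect recently observed numerically. Near the clean phase boundary all integers occur, for any ratio of the hopping strengths. One Fourier component of the potential splits each Dirac cone into many, and the other gives the new cones masses whose signs we determine exactly.
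\end{abstract}

\maketitle

An on-site potential can change the topology of a Chern insulator without altering any hopping. Strong random disorder trivialises the Haldane model \cite{Haldane,PHB}, while weaker disorder can turn a trivial insulator into a topological one \cite{Li,Groth}. Quasiperiodic potentials allow further transitions \cite{Fu,Madeira,Goncalves}, including a change from $C=-1$ to $+1$ in a square-lattice model whose two orbitals feel opposite potentials \cite{Goncalves}. Most recently, Burgess and Cooper \cite{BC} found that a strong product of two incommensurate cosines takes the Haldane model from $C=1$ to $C=-1$. Their evidence is numerical, supported by a ladder model that reproduces the sign of the Chern marker but is itself gapless. This leaves open whether a reversal can be established analytically, and which other Chern numbers are accessible.

Periodic potentials offer some guidance. They can invert the gap of massive Dirac fermions \cite{Ghosh} and generate topological minibands \cite{Suri,Tan}. In a thin-film model with a momentum-dependent mass, a striped potential was found to raise the Chern number as its amplitude grows \cite{Jiang}. In graphene, a cosine potential creates a pair of extra Dirac points at each zero of $J_0$ \cite{BF,Park}. Extra Dirac points produced by long-range hopping are known to permit large Chern numbers \cite{Sticlet}.

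In this work, we combine the last two ideas to determine the phase diagram of the Haldane model in a controlled limit of a product potential. We prove that the Chern number reverses, that it then continues to arbitrarily negative values, and that every integer can be reached. The results concern the infinite lattice and hold for every phase of the potential. To our knowledge, they include the first proof of a Chern number reversal by a quasiperiodic potential in this model.

\textit{Model---}%
The Haldane model with flux phase $\pi/2$ is
\begin{equation}
\begin{aligned}
H={}&t_1\sum_{\langle ij\rangle}(c_i^\dagger c_j+\mathrm{H.c.})
+t_2\sum_{\langle\langle ij\rangle\rangle}(\mathrm{i}c_i^\dagger c_j+\mathrm{H.c.})\\
&+\sum_i(M\epsilon_i+V_i)\,c_i^\dagger c_i ,
\end{aligned}
\end{equation}
where $t_1>0$, $\epsilon_i=\pm1$ on the two honeycomb sublattices, and second-neighbour bonds carry their usual orientation. Near the valleys $\mathbf K_\pm$, a constant change of spinor basis brings the clean Bloch Hamiltonian to the form
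\begin{equation}\label{dirac}
H_0(\mathbf K_\pm+\mathbf k)=v(k_x\sigma_x+k_y\sigma_y)+m_\pm\sigma_z+O(k^2).
\end{equation}
Here $v=\sqrt3t_1a/2$, $a$ is the lattice constant, and $m_\pm=3\sqrt3t_2\pm M$. We fix sign conventions so that a cone of this form carries Berry flux $\frac12\sgn m_\pm$. The clean Chern number is then $C_0=\frac12(\sgn m_++\sgn m_-)$ \cite{Haldane}.

We take the potential
\begin{equation}\label{pot}
\begin{aligned}
V_i&=V\cos(\mathbf q_+\!\cdot\mathbf r_i+\theta_1)\cos(\mathbf q_-\!\cdot\mathbf r_i+\theta_2),\\
\mathbf q_\pm&=\tfrac q2(\Lambda\mathbf e_y\pm\mathbf e_x),
\end{aligned}
\end{equation}
with the axes oriented arbitrarily relative to the lattice. It is incommensurate for all but countably many $q$. The potential of Ref.~\cite{BC} belongs to this family, with $\Lambda=\sqrt3$ and $qa$ of order one or larger. We study large $\Lambda$ and small $q$, and use the dimensionless parameters
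\begin{equation}
u=\frac{V}{2vq},\qquad \mu_\pm=\frac{m_\pm}{vq}.
\end{equation}

\textit{Topological properties---}%
Let $P_F$ project onto negative energies. The Chern number $C$ is the infinite-volume average of the Chern marker of $P_F$ \cite{BR}. Up to our sign convention, it equals $2\pi\mathrm i\,\mathcal T(P_F[\partial_xP_F,\partial_yP_F])$, where $\partial_jA=-\mathrm i[r_j,A]$ and $\mathcal T$ is the trace per unit area, averaged over $\theta_{1,2}$. We use the following standard facts \cite{BES,PSB}. For a translation-covariant Hamiltonian with rapidly decaying hopping and a gap at zero, $C$ is an integer. Both $C$ and the filling $\mathcal T(P_F)$ are constant under continuous deformations within this class.

The phase diagram is encoded in a symmetric tridiagonal matrix, indexed by $n=2,4,6,\ldots$, with entries
\begin{equation}\label{jacobi}
\mathcal J_{nn}=\frac{2u^2n^2}{n^2-1}-n^2,\quad
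\mathcal J_{n,n+2}=\frac{u^2\sqrt{n(n+2)}}{n+1}.
\end{equation}
Write its positive eigenvalues as $4\rho_j(u)^2$, with $\rho_1>\rho_2>\cdots>0$. We show in the End Matter that their number equals the number of zeros of $J_0$ in $(0,2u)$. Let $N(u,\mu)$ count the $\rho_j(u)$ that exceed $|\mu|$.

\textbf{Theorem.} \textit{Fix $u_*>0$ and a margin $\gamma>0$. There are $c,\Lambda_0>0$ such that, for each $\Lambda\ge\Lambda_0$ and each bound on $|t_2|/t_1$, the following holds for all sufficiently small $q$. Suppose that $0\le u\le u_*$, and that both $|\mu_\pm|$ lie at distance at least $\gamma$ from $0$ and from every $\rho_j(u)$. Then, for all $\theta_{1,2}$, $H$ has no spectrum in $|E|<c\,vq\Lambda^{-4}$. This gap is at half filling, and}
\begin{equation}\label{main}
C=\sum_{\pm}\sgn(\mu_\pm)\Big[\tfrac12-N(u,\mu_\pm)\Big].
\end{equation}

To read off the consequences, choose amplitudes $u_0,\ldots,u_S$ such that $2u_s$ lies strictly between the $s$th and $(s+1)$th zeros of $J_0$, with $u_0=0$. Choose $\mu>0$ below all the $\rho_j(u_s)$, so that $N(u_s,\mu)=s$. The theorem applies to all these amplitudes with the same $\Lambda$ and $q$.

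(i) For $M=0$ and $3\sqrt3t_2=\mu vq$, both valleys contribute equally, and $C=1-2s$. Raising $V$ in a single fixed model therefore gives $C=1,-1,-3,\ldots,1-2S$, with $S$ as large as desired. For example, $u=2$ has only one $\rho_j$, and $\rho_1^2\ge\mathcal J_{22}/4=5/3$. Hence $3\sqrt3t_2=vq$ and $V=4vq$ give $C=-1$.

(ii) For any $t_2>0$, including the value $t_2/t_1=1.5$ of Ref.~\cite{BC}, take $M=3\sqrt3t_2\mp\mu vq$. Then $\mu_+\to\infty$ as $q\to0$, and only one valley responds. This gives $C=1-s$ on the topological side of the clean boundary, and $C=s$ on the trivial side. Since $V=2uvq\to0$, every integer occurs arbitrarily close to the clean transition, at arbitrarily small $V$.

(iii) The staggered mass is itself an on-site potential. By (ii), on-site potentials alone can therefore give any Chern number, starting from any $M$ and any $t_2\neq0$.

Table~\ref{tab} collects the first plateaus. Each phase persists under additional random on-site disorder too weak to close its gap.

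\begin{table}[t]
\caption{Chern numbers for $t_2>0$ when the clean gap is small compared with $vq$. In this limit the steps lie at the zeros of $J_0(V/vq)$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$V/vq$ & $M=0$ & $M\lesssim3\sqrt3t_2$ & $M\gtrsim3\sqrt3t_2$\\ \hline
$0$ to $2.40$ & $1$ & $1$ & $0$\\
$2.41$ to $5.52$ & $-1$ & $0$ & $1$\\
$5.53$ to $8.65$ & $-3$ & $-1$ & $2$\\
$8.66$ to $11.79$ & $-5$ & $-2$ & $3$
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Effective model---}%
We now describe the mechanism; the proof is in the End Matter and Supplemental Material. Measure momenta in units of $q$ and energies in units of $vq$. After a translation, each valley is governed by
\begin{equation}\label{D}
D=\sigma_xp_x+\sigma_yp_y+\mu\sigma_z+u\cos x+u\cos\Lambda y .
\end{equation}
Without the last term, a rotation about $\sigma_x$ shows that $k_y$ and $\mu$ enter only through $\rho=(k_y^2+\mu^2)^{1/2}$. The extra Dirac points of Refs.~\cite{BF,Park} thus extend to nodal rings $k_x=0$, $\rho=\rho_j$ in the space $(k_x,k_y,\mu)$. A plane of fixed mass cuts $N(u,\mu)$ rings, each in two cones. The slow cosine alone leaves these cones gapless.

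The fast cosine acts through virtual transitions $k_y\to k_y\pm\Lambda$. At order $\Lambda^{-2}$ it only renormalises parameters, which deforms the rings. At order $\Lambda^{-4}$ it gaps the cones. Near a ring, the effective Hamiltonian is $\mathbf d\cdot\boldsymbol\tau$, with Pauli matrices $\tau_i$ and
\begin{equation}\label{d}
\mathbf d\simeq\Big(v_1k_x,\;v_2\,\xi,\;\frac{4u^3v_3}{\Lambda^4\rho_j}\,k_y\mu\Big).
\end{equation}
Here $\xi$ is the radial displacement from the deformed ring, and the $v_i$ are matrix elements between its zero modes.

The key fact is that $v_1v_2v_3<0$ on every ring, at every $u$. Each ring therefore leaves in the half-space $\mu>0$ a net monopole charge equal to that of the original Dirac point. Lowering $\mu$ from large values, where the potential cannot close the gap, passes $N$ such monopoles. Each reduces the Chern number by one, which gives Eq.~(\ref{main}).

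\textit{Outlook---}%
The reversal of the Chern number is the first step of an unbounded sequence, and it requires neither a potential comparable to the bandwidth nor any change in the hopping. Our result is asymptotic. The thresholds on $\Lambda$ and $q$ are not explicit, and the guaranteed gap is small. In particular, the theorem does not cover the strong, short-wavelength potential of Ref.~\cite{BC}, for which a different mechanism is proposed. It would be useful to know how far the sequence survives as $\Lambda$ is lowered to $\sqrt3$, where larger gaps may be expected. Gate-defined superlattices already reshape the Dirac cones of graphene \cite{Dean}, and applying two such modulations to a small-gap Chern insulator would test Table~\ref{tab}.

\begin{thebibliography}{99}
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).
\bibitem{PHB} E. Prodan, T. L. Hughes, and B. A. Bernevig, Phys. Rev. Lett. \textbf{105}, 115501 (2010).
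\bibitem{Li} J. Li, R.-L. Chu, J. K. Jain, and S.-Q. Shen, Phys. Rev. Lett. \textbf{102}, 136806 (2009).
\bibitem{Groth} C. W. Groth \textit{et al.}, Phys. Rev. Lett. \textbf{103}, 196805 (2009).
\bibitem{Fu} Y. Fu, J. H. Wilson, and J. H. Pixley, Phys. Rev. B \textbf{104}, L041106 (2021).
\bibitem{Madeira} M. F. Madeira and P. D. Sacramento, Phys. Rev. B \textbf{106}, 224505 (2022).
\bibitem{Goncalves} T. S. Gon\c{c}alves \textit{et al.}, arXiv:2212.08024.
\bibitem{BC} B. D. K. Burgess and N. R. Cooper, Reversing the Chern Number with Quasiperiodic Disorder, arXiv:2611.37531.
\bibitem{Ghosh} S. Ghosh, Y. Mokrousov, and S. Bl\"ugel, arXiv:2204.06412.
\bibitem{Suri} N. Suri, C. Wang, B. M. Hunt, and D. Xiao, Phys. Rev. B \textbf{108}, 155409 (2023).
\bibitem{Tan} T. Tan, A. P. Reddy, L. Fu, and T. Devakul, arXiv:2402.03085.
\bibitem{Jiang} Z.-F. Jiang, R.-L. Chu, and S.-Q. Shen, Phys. Rev. B \textbf{81}, 115322 (2010).
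\bibitem{BF} L. Brey and H. A. Fertig, Phys. Rev. Lett. \textbf{103}, 046809 (2009).
\bibitem{Park} C.-H. Park, Y.-W. Son, L. Yang, M. L. Cohen, and S. G. Louie, Phys. Rev. Lett. \textbf{103}, 046808 (2009).
\bibitem{Sticlet} D. Sticlet and F. Pi\'echon, Phys. Rev. B \textbf{87}, 115402 (2013).
\bibitem{BR} R. Bianco and R. Resta, Phys. Rev. B \textbf{84}, 241106 (2011).
\bibitem{BES} J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. \textbf{35}, 5373 (1994).
\bibitem{PSB} E. Prodan and H. Schulz-Baldes, \textit{Bulk and Boundary Invariants for Complex Topological Insulators} (Springer, 2016).
\bibitem{Dean} Y. Li \textit{et al.}, Nat. Nanotechnol. \textbf{16}, 525 (2021).
\bibitem{Schmidt} H.-J. Schmidt, arXiv:1804.01805.
\end{thebibliography}

\onecolumngrid
\begin{center}\textbf{\large End Matter}\end{center}
\twocolumngrid

\textit{Zero modes of the slow cosine---}%
For $\rho>0$, consider
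\begin{equation}
L=\sigma_x(-\mathrm i\partial_x+k_x)+\rho\sigma_y+u\cos x
\end{equation}
on $2\pi$-periodic spinors, with $\langle\cdot\rangle$ the average over a period. The count in part (a) below was obtained in Ref.~\cite{BF} from a small-$\rho$ expansion and numerics. Our proof uses a Fourier recurrence for spinor bilinears, a device familiar from the driven two-level problem \cite{Schmidt}.

\textbf{Lemma.} \textit{(a) $L$ has a kernel exactly when $k_x\in\mathbb Z$ and $\rho=\rho_j(u)$ for some $j$. The kernel is then two-dimensional. The number of $\rho_j$ is the number of zeros of $J_0$ in $(0,2u)$.}

\textit{(b) At $k_x=0$ the kernel has an orthonormal basis in which the projections of $\sigma_x$, $\sigma_y$, $\sigma_z$ and $\sigma_y\sin x$ are $v_1\tau_1$, $v_2\tau_2$, $0$ and $v_3\tau_3$. The projections of $\cos x$ and $\sigma_z\sin x$ have zero diagonal. Moreover, $v_1v_2v_3<0$.}

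\textit{Proof of (a).} Writing $\mathrm e^{\mathrm ik_xx}\psi=(f,-\mathrm ig)$ turns $L\psi=0$ into the real system
\begin{equation}\label{fg}
f'=\rho f-ug\cos x,\qquad g'=-\rho g+uf\cos x .
\end{equation}
The map $\mathcal M:(f,g)(x)\mapsto(f,-g)(x+\pi)$ acts on its solutions with determinant $-1$. It therefore has real eigenvalues $\lambda$ and $-1/\lambda$, and the monodromy $\mathcal M^2$ has positive eigenvalues $\lambda^{\pm2}$. A Bloch solution exists only if $\lambda^2=1$ and $k_x\in\mathbb Z$. In that case $\mathcal M^2=1$, and the kernel is two-dimensional.

The bilinears $s=f^2+g^2$, $w=-2fg$ and $z=f^2-g^2$ obey
\begin{equation}\label{swz}
\begin{gathered}
s'=2\rho z,\qquad w'=-2uz\cos x,\\
z'=2\rho s+2uw\cos x .
\end{gathered}
\end{equation}
Suppose $\lambda^2=1$, and take the real $\mathcal M$-invariant solution with $\langle s\rangle=1$. Under $x\to x+\pi$, the functions $f,s,z$ are periodic and $g,w$ are antiperiodic. The Fourier coefficients satisfy $z_0=0$ and
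\begin{equation}\label{fourier}
\begin{gathered}
\mathrm ins_n=2\rho z_n,\qquad \mathrm inw_n=-u(z_{n+1}+z_{n-1}),\\
\mathrm inz_n=2\rho s_n+u(w_{n+1}+w_{n-1}).
\end{gathered}
\end{equation}
In particular $w_1=\mathrm iuz_2$, and the last equation at $n=0$ gives
\begin{equation}\label{im}
\operatorname{Im}z_2=\rho/u^2 .
\end{equation}
Eliminating $s$ and $w$ for $n=2,4,\ldots$ yields
\begin{equation}\label{rec}
\Big(n+\frac{4\rho^2}{n}\Big)z_n=u^2\Big[\frac{z_{n+2}+z_n}{n+1}+\frac{z_n+z_{n-2}}{n-1}\Big].
\end{equation}
Thus $z_n/\sqrt n$ is an eigenvector of $\mathcal J$ with eigenvalue $4\rho^2$. It is nonzero by Eq.~(\ref{im}).

Conversely, an eigenvector decays rapidly, and through Eq.~(\ref{fourier}) it defines a solution of Eq.~(\ref{swz}) invariant under $(s,w,z)(x)\mapsto(s,-w,z)(x+\pi)$. This map is the symmetric square of $\mathcal M$, with eigenvalues $\lambda^2,\lambda^{-2},-1$. Hence $\lambda^2=1$.

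It remains to count the positive eigenvalues. The matrix $\mathcal J$ is a bounded perturbation of $-n^2$, so its spectrum is discrete. For $u>0$ it is simple, since $z_2$ determines the solution of Eq.~(\ref{rec}). The quadratic form is
\begin{equation}
u^2\sum_n\frac{|z_n+z_{n-2}|^2}{n-1}-\sum_nn|z_n|^2,\qquad z_0=0 .
\end{equation}
Every eigenvalue is therefore negative at $u=0$ and strictly increasing in $u$.

Extending a null vector by $z_{-n}=z_n$ gives a solution of Eq.~(\ref{swz}) at $\rho=0$ with $z$ even, $w$ odd and $\langle z\rangle=0$. Such a solution has $z\propto\cos(2u\sin x)$, whose mean is $J_0(2u)$. Conversely, this function supplies a null vector when $J_0(2u)=0$. Exactly one eigenvalue thus becomes positive at each zero of $J_0$. \hfill$\square$

\textit{Proof of (b).} Let a bar denote $x\to-x$. The pair $(\bar g,\bar f)$ also solves Eq.~(\ref{fg}), and has $\mathcal M$-eigenvalue $-1$. Take
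\begin{equation}
\psi_1=(f,-\mathrm ig),\qquad \psi_2=(\mathrm i\bar g,\bar f).
\end{equation}
The matrices $\psi_a^\dagger\sigma_\nu\psi_b$ are
\begin{equation}
\begin{aligned}
\sigma_x:&\quad(f\bar f-g\bar g)\,\tau_1,\\
\sigma_y:&\quad(f\bar f+g\bar g)\,\tau_2+\operatorname{diag}(w,\bar w),\\
\sigma_z:&\quad(g\bar f-f\bar g)\,\tau_2+\operatorname{diag}(z,-\bar z).
\end{aligned}
\end{equation}
Antiperiodic functions average to zero, $\langle z\rangle=0$, and $f\bar f+g\bar g$ is even. These facts give orthonormality and all the stated projections, with
\begin{equation}
\begin{gathered}
v_1=f\bar f-g\bar g,\qquad v_2=\langle f\bar f+g\bar g\rangle,\\
v_3=\langle w\sin x\rangle=-u\operatorname{Re}z_2 .
\end{gathered}
\end{equation}
Here $v_1$ is the Wronskian of two independent solutions, so it is constant and nonzero.

By Eq.~(\ref{rec}), $z_n=z_2b_n$ for $n>0$, with $b_n$ real and $b_2=1$. Since $v_1=z(0)=2\operatorname{Re}z_2\sum_nb_n$, we have $\operatorname{Re}z_2\ne0$. Next,
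\begin{equation}
\begin{aligned}
v_1v_2&=\langle f^2\bar f^2-g^2\bar g^2\rangle=\langle s\bar z\rangle=\sum_{n\neq0}s_nz_n\\
&=8\rho\operatorname{Re}z_2\operatorname{Im}z_2\sum_{n>0}\frac{b_n^2}{n}.
\end{aligned}
\end{equation}
Using Eq.~(\ref{im}), we conclude that
\begin{equation}
v_1v_2v_3=-\frac{8\rho^2}{u}(\operatorname{Re}z_2)^2\sum_{n>0}\frac{b_n^2}{n}<0 .
\end{equation}
\hfill$\square$

\onecolumngrid
\begin{center}\textbf{\large Supplemental Material}\end{center}
\twocolumngrid
\setcounter{secnumdepth}{1}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Elimination of the Fast Cosine}

In this section, we reduce the operator $D$ of Eq.~(\ref{D}) to one dimension. Its Bloch momentum ranges over $B=[-\frac12,\frac12]\times[-\frac\Lambda2,\frac\Lambda2]$. Let $\mu_0\ge\gamma$ be a mass allowed by the theorem, and set $\mu_1=2u_*+1$. For $\mu\ge\mu_1$ we have $\|D^{-1}\|\le1$, so we may assume $\mu_0<\mu_1$ and consider $\mu\in[\mu_0,\mu_1]$. Put $\delta=1/\Lambda$. Constants in this section and the next depend only on $u_*$ and $\gamma$, and $H^l$ denotes the Sobolev space.

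Define
\begin{equation}
\begin{gathered}
X=\sigma_x(-\mathrm i\partial_x+k_x)+\mu\sigma_z,\quad Y=k_y\sigma_y+u\cos x,\\
D_0=X+Y,\qquad \tilde D=\sigma_yD_0\sigma_y=Y-X .
\end{gathered}
\end{equation}
Then $D=\Lambda n\sigma_y+D_0+U$, where $U=u\cos\Lambda y$ and $n$ labels the harmonic $\mathrm e^{\mathrm in\Lambda y}$. Let $\Pi$ project onto $n=0$. The block $D^\perp$ with $n\ne0$ obeys $\|(D^\perp)^{-1}\|\le(\Lambda/2-2u)^{-1}$. Its Schur complement is
\begin{equation}
F=D_0-\Pi U(D^\perp)^{-1}U\Pi ,
\end{equation}
and $\|F-D_0\|=O(\delta)$. If $|k_y|\ge u_*+1$, then $\|D_0^{-1}\|\le1$ and $F^{-1}$ is uniformly bounded. From now on $k_y$ is therefore bounded.

On the sector $n\neq0$, let $G=\sigma_y/n$, and let $T$ be the restriction of $D_0+U$. Iterating the resolvent identity gives
\begin{equation}
(D^\perp)^{-1}=\sum_{l=0}^3(-1)^l\delta^{l+1}G(TG)^l+\delta^4(D^\perp)^{-1}(TG)^4 .
\end{equation}
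The last term contributes $O(\delta^5)$ to $F$, as a map from $H^4$ to $L^2$. The terms of order $\delta$ and $\delta^3$ cancel under $n\to-n$.

At order $\delta^2$, the paths $0\to\pm1\to0$ contribute $\frac12u^2\tilde D$. At order $\delta^4$, the same paths with three insertions of $D_0$ contribute $\frac12u^2\tilde DD_0\tilde D$. The paths through $n=\pm2$ have one insertion of $D_0$, in three possible positions, and contribute $\frac18u^4(\tilde D+\frac14D_0)$. Collecting terms,
\begin{equation}\label{F}
\begin{gathered}
F=\alpha(X+rY)+\mathcal E,\\
\mathcal E=\tfrac12u^2\delta^4\tilde DD_0\tilde D+O(\delta^5)\quad(H^4\to L^2),
\end{gathered}
\end{equation}
where
\begin{equation}
\begin{aligned}
\alpha&=1-\tfrac12(u\delta)^2-\tfrac3{32}(u\delta)^4,\\
\alpha r&=1+\tfrac12(u\delta)^2+\tfrac5{32}(u\delta)^4 .
\end{aligned}
\end{equation}
Since $\|F-D_0\|=O(\delta)$, we also have $\mathcal E=O(\delta)$ from $H^1$ to $L^2$.

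\section{Gap and Monopole Charge}\label{gap}

In this section, we prove that $D$ is gapped at $\mu_0$, and compute the charge of each ring. Write $(rk_y,\mu)=\rho(\cos\omega,\sin\omega)$. A spinor rotation by $\omega$ about $\sigma_x$ maps $X+rY$ to the operator $L$ of the Lemma, with amplitude $ru$.

For each of the $N(u,\mu_0)$ indices with $\rho_j(u)>\mu_0$, set $\xi=\rho-\rho_j(ru)$ and define the tube
\begin{equation}
\Gamma_j=\{k_x^2+\xi^2\le\varepsilon^2,\ \mu\ge\mu_0\}.
\end{equation}
We take $\varepsilon$ small and independent of $\delta$. The tubes are then disjoint solid cylinders. Their two end caps lie in the plane $\mu=\mu_0$, where the margin $\gamma$ keeps $k_y$ bounded away from zero. The remaining rings do not reach $\mu\ge\mu_0$.

By the Lemma and compactness, $(X+rY)^{-1}$ is uniformly bounded from $L^2$ to $H^1$ outside the tubes. For small $\delta$, $F^{-1}$ and $D^{-1}$ are then bounded there too. Compactness also keeps the $|v_i|$ bounded away from zero.

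Inside a tube, let $P$ project onto the two rotated zero modes at angle $\omega$, and put $Q=1-P$. For small $\varepsilon$ and $\delta$, the block $QFQ$ has a uniformly bounded inverse. The zero modes are smooth, so $\|\mathcal EP\|=O(\delta^4)$. The Schur complement onto the range of $P$ is therefore
\begin{equation}\label{h}
h=\alpha(v_1k_x\tau_1+v_2\xi\tau_2)+P\mathcal EP+O(k_x^2+\xi^2+\delta^8),
\end{equation}
and $\|D^{-1}\|=O(1+\|h^{-1}\|)$.

The antiunitary map
\begin{equation}
(\Xi\psi)(x,y)=\sigma_y\psi^*(\pi-x,\pi/\Lambda-y)
\end{equation}
anticommutes with both $D$ and $X+rY$ at fixed $\mathbf k$. It therefore preserves $P$ and anticommutes with $h$. So $h$ is traceless, and we write $h=\mathbf d\cdot\boldsymbol\tau$.

By Eq.~(\ref{h}), there is a constant $A$ with the following property. Whenever $|(k_x,\xi)|\ge A\delta^4$, the vector $(d_1,d_2)$ has length at least $\delta^4$ and positive scalar product with $(v_1k_x,v_2\xi)$.

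In the remaining core $|(k_x,\xi)|<A\delta^4$, we need $d_3$. There $D_0P=O(\delta^2)$ in every Sobolev norm. Since $\tilde D=2Y-D_0$, up to errors $O(\delta^2)$ we have
\begin{equation}
P\tilde DD_0\tilde DP=4PYD_0YP=2P[Y,[D_0,Y]]P .
\end{equation}
The commutators are
\begin{equation}
\begin{aligned}
{[D_0,Y]}&=2\mathrm ik_y(\sigma_zp_x-\mu\sigma_x)+\mathrm iu\sigma_x\sin x,\\
{[Y,[D_0,Y]]}&=-4k_y^2X+4uk_y\sigma_z\sin x ,
\end{aligned}
\end{equation}
with $p_x=-\mathrm i\partial_x+k_x$.

Now $PXP=-PYP+O(\delta^2)$, and $PYP$ has no $\tau_3$ component by part (b) of the Lemma. In the rotated frame, $\sigma_z$ becomes $\sigma_y\sin\omega+\sigma_z\cos\omega$. Part (b) then shows that the $\tau_3$ component of $P\sigma_z\sin x\,P$ is $v_3\sin\omega$. Hence, in the core,
\begin{equation}\label{d3}
d_3=4u^3\delta^4v_3k_y\sin\omega+O(\delta^5).
\end{equation}

On the end caps, $|k_y\sin\omega|$ is bounded below. It follows that $|\mathbf d|$ is at least a constant times $\delta^4$ on both caps. For large $\Lambda$, this proves that
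\begin{equation}\label{cgap}
\|D\psi\|\ge\Delta\|\psi\|\quad\text{at }\mu=\mu_0,\qquad\Delta=2c\Lambda^{-4}\le1 ,
\end{equation}
for some $c>0$ and all $\mathbf k\in B$.

The same estimates show that, on the boundary $\partial\Gamma_j$, the straight-line interpolation from $\mathbf d$ to
\begin{equation}
\mathbf d^0=(v_1k_x,\;v_2\xi,\;v_3k_y)
\end{equation}
never vanishes. Outside the core the first two components ensure this. Within the core, which meets $\partial\Gamma_j$ only on the caps, the third does.

The map $\mathbf d^0$ has a single zero in $\Gamma_j$, at $\mathbf k=0$ and $\mu=\rho_j(ru)$. Its Jacobian there with respect to $(k_x,k_y,\mu)$ is $-v_1v_2v_3>0$. Thus $\mathbf d/|\mathbf d|$ has degree $+1$ on every $\partial\Gamma_j$. This is also the degree of the free Dirac point $(k_x,k_y,\mu)$, whose outward Berry flux is $+1$ in our convention.

\section{Chern Number on the Lattice}

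In this section, we convert these charges into the lattice Chern number. We fix $\Lambda$, introduce a large momentum cutoff $R$, and finally take $q$ small.

\textit{Truncated Dirac operator.} Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Write $D=D_{\rm free}+W$, where $W$ is the potential, and define
\begin{equation}
D^R=D_{\rm free}+\chi_RW\chi_R,\qquad\chi_R=\chi(|\mathbf p|/R).
\end{equation}
The difference $D-D^R$ is uniformly bounded and annihilates momenta below $R-\Lambda$. It therefore tends to zero from $H^1$ to $L^2$. For large $R$, $D^R$ is invertible outside the tubes and on their boundaries.

At each $\mathbf k$, the operators $D^R$ and $D_{\rm free}$ differ only on finitely many plane waves. The difference $\Omega$ of the Berry curvatures of their negative-energy states is thus a finite trace. It is a closed two-form in $(\mathbf k,\mu)$ wherever both operators are invertible, and it is periodic across $B$. Set $I(\mu)=\int_B\Omega$, normalised as a Chern number. For $\mu\ge\mu_1$, scaling $W$ to zero keeps the gap open, so $I(\mu)=0$.

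To find the flux out of $\Gamma_j$, choose a finite block of plane waves containing all those touched by $\chi_R$ on the tube. The free block is invertible throughout $\Gamma_j$ and carries no flux. Projecting the two zero modes into the block changes them by $o(1)$ in $H^1$ as $R\to\infty$. The Schur complement $h^R$ of $D^R$ onto this pair therefore converges uniformly to $h$, and the complementary block is invertible throughout $\Gamma_j$.

A unit triangular congruence, deformable to the identity, turns $D^R$ into the direct sum of $h^R$ and this complementary block. Only $h^R$ carries flux, which is $+1$ by Sec.~\ref{gap}. Stokes' theorem on $B\times[\mu_0,\mu_1]$, with the tubes removed, now gives $I(\mu_1)-I(\mu_0)=N(u,\mu_0)$.

The reflection $y\to-y$, combined with $\sigma_x$, reverses both $\mu$ and the orientation. For either sign of an allowed mass, Eq.~(\ref{cgap}) therefore holds, and
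\begin{equation}\label{I}
I(\mu)=-\sgn(\mu)\,N(u,\mu).
\end{equation}

\textit{Deformation of the lattice model.} We keep the units $q$ and $vq$. In momentum space, $H$ is the sum of the multiplication operator $H_0(\mathbf k)$ and the potential $W$, which shifts $\mathbf k$ by $\pm\mathbf e_x$ and $\pm\Lambda\mathbf e_y$. Let $H_{\rm lin}$ be the linearisation (\ref{dirac}), and let $\chi_R$ now denote the sum of the cutoffs centred on the two valleys. Their supports are far apart when $q$ is small. For $0\le t\le1$, define $H_t=H_{0,t}+W_t$ by
\begin{equation}
\begin{aligned}
H_{0,t}&=H_0+t\chi_{2R}(H_{\rm lin}-H_0),\\
W_t&=(1-t)W+t\chi_RW\chi_R .
\end{aligned}
\end{equation}
This family starts at $H$. It is translation covariant, and its hopping decays rapidly because its coefficients are smooth in $\mathbf k$.

For small $q$, the sublattice-off-diagonal part of $H_{0,t}$ is bounded below by a constant times the distance to the nearest valley. Within distance $4R$ of a valley, $H_{0,t}-H_{\rm lin}=O(qaR^2)$. Both bounds are uniform in $M$ and for bounded $t_2/t_1$.

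Suppose that $\|\Psi\|=1$ and $\|H_t\Psi\|\le\Delta$. Then $\|H_{0,t}\Psi\|\le1+2u_*$, so the part of $\Psi$ farther than $R/4$ from both valleys has norm $O(1/R)$. Put $\zeta_\pm=\chi(4|\mathbf k-\mathbf K_\pm|/R)$. These cutoffs commute with $H_{0,t}$, and $\|[W_t,\zeta_\pm]\|=O(\Lambda/R)$.

For $R>2\Lambda$, the operator $H_t$ acts on $\zeta_\pm\Psi$ as a translate of $D$ with mass $\mu_\pm$, up to $O(qaR^2)$. Equation~(\ref{cgap}) gives
\begin{equation}
\|\zeta_\pm H_t\Psi\|\ge\Delta\|\zeta_\pm\Psi\|-O(\Lambda/R+qaR^2).
\end{equation}
Adding the two valleys in quadrature,
\begin{equation}
\|H_t\Psi\|\ge\Delta-O(\Lambda/R+qaR^2)\ge\Delta/2
\end{equation}
for large $R$ and then small $q$. The gap is thus open for all $t$ and all $\theta_{1,2}$. At $t=0$ this is the gap claimed in the theorem.

\textit{Evaluation.} We may now compute $C$ and the filling at $t=1$. The clean operator $H_{0,1}$ has Chern number $C_0$. Indeed, the off-diagonal part of $H_{0,t}$ vanishes only at $\mathbf K_\pm$, where the masses are fixed and nonzero.

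The operators $H_1$ and $H_{0,1}$ differ only on the two invariant discs $|\mathbf k-\mathbf K_\pm|\le2R$. There they coincide with $D^R$ and $D_{\rm free}$, up to a translation. In momentum space, $\partial_j$ acts as $\partial/\partial k_j$, and $\mathcal T$ integrates the part of an operator that does not shift $\mathbf k$. Folding each disc into $B$ therefore gives
\begin{equation}
C=C_0+I(\mu_+)+I(\mu_-).
\end{equation}
With Eq.~(\ref{I}), this is Eq.~(\ref{main}).

Finally, $\Xi$ preserves the momentum of each plane wave and anticommutes with $D^R$. Exactly half of the eigenvalues of each finite block are therefore negative, as they are for $D_{\rm free}$. The filling equals the clean value of one half, which completes the proof. \hfill$\square$

\end{document}
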